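\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\re}{\textup{Re}}
\newcommand{\im}{\textup{Im}}
\newcommand{\F}{\mathcal{F}(x)}
\newcommand{\g}{\gamma_{\mathbb{Q}(\sqrt D)}}
\newcommand{\gr}{\gamma_{\textup{rand}}(X)}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Euler-Kronecker constants of quadratic fields]{A short proof of the
distribution theorem for Euler-Kronecker constants of quadratic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lamzouri proved that both tails of the Euler-Kronecker constant $\g$, over
fundamental discriminants $|D|\leq x$, agree with those of a random model in a
large uniform range. We give a short proof in the same range, with a relative
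error smaller by a factor $\log\log x$. It uses no Laplace transform and no
saddle point analysis. Two combinatorial lemmas show that the tails of the model
do not vary too quickly, and Taylor's formula then reduces the theorem to the
moments of a short character sum.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{Euler-Kronecker constant} $\gamma_K$ of a number field $K$ is the
constant term in the Laurent expansion of $\zeta_K'/\zeta_K$ at $s=1$, where
$\zeta_K$ is the Dedekind zeta function. It was introduced by Ihara \cite{Ih},
and for $K=\mathbb{Q}$ it is Euler's constant $\gamma$. If $D$ is a fundamental
discriminant and $\chi_D(n)=(D/n)$, then
$$\g=\gamma+\frac{L'}{L}(1,\chi_D).$$
Ihara showed that the Generalized Riemann Hypothesis implies
$|\g|\leq(2+o(1))\log\log|D|$. In the other direction, Mourtada and Murty
\cite{MoMu} found, for each sign, infinitely many $D$ with
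$\pm\g\geq\log\log|D|+O(1)$.

Lamzouri \cite{La} measured the frequency of large values by means of the
following model, which Granville and Soundararajan \cite{GrSo} had used for
$L(1,\chi_D)$. Take independent random variables $X(p)$, one for each prime, with
$$\pr(X(p)=1)=\pr(X(p)=-1)=\frac{p}{2(p+1)},\qquad \pr(X(p)=0)=\frac1{p+1}.$$
Extend $X$ to a completely multiplicative function, and put
$$\gr=\gamma-\sum_p\frac{X(p)\log p}{p-X(p)}.$$
The terms have means $O((\log p)/p^2)$ and variances $O((\log p)^2/p^2)$, so the
series converges almost surely and in mean square.

We write $\F$ for the set of fundamental discriminants $D\neq1$ with $|D|\leq x$,
and $\pr_x$, $\ex_x$ for the proportion and the average over $D\in\F$. All implied
constants are absolute. Our purpose is to give a simple proof of the following
result.

\begin{thm}\label{Main}
There is a constant $C>0$ such that, for large $x$ and either choice of sign,
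$$\pr_x\big(\pm\g>\tau\big)=\pr\big(\pm\gr>\tau\big)
\left(1+O\left(\frac{e^{\tau}(\log\log x)^2}{\tau\log x}\right)\right)$$
uniformly for $1\leq\tau\leq\log\log x-2\log\log\log x-C$.
\end{thm}

With $(\log\log x)^3$ in place of $(\log\log x)^2$, this is Theorem 1.1 of
\cite{La}. The proof there passes from large moments of $\g$ to its complex
Laplace transform. It then estimates the logarithm of the Laplace transform of
the model and three of its derivatives, evaluates the tails of the model by the
saddle point method, and concludes with a smoothed Perron formula. For related
families the last step has since been sharpened. Mine \cite{Mi} applies Esseen's
inequality to exponentially tilted distributions, and Dong and Wang \cite{DoWa}
use extremal one-sided approximations for $L(1,\chi_D)$, which also saves a
factor $\log\log x$; see further Dong, Feng and Wang \cite{DFW}. These arguments
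still rest on complex moments and on a local analysis of the model at the saddle
point.

Our starting point is that one can compare two tails without evaluating either of
them. The following inequalities contain all that we need to know about the tails
of the model.

\begin{thm}\label{Regularity}
Fix a sign and let $\Phi(u)=\pr(\pm\gr>u)$. There is a constant $A\geq1$ such
that for all $\tau\geq1$ and all real $t$ we have, with $\kappa=e^\tau/\tau$,
$$|\Phi(\tau+t)-\Phi(\tau)|\leq A\kappa|t|\,e^{A\kappa|t|}\,\Phi(\tau)
\qquad\text{and}\qquad \Phi(\tau)\geq\exp(-Ae^{\tau}).$$
\end{thm}

To prove this we first change the value of a single $X(p)$, which shows that
$\Phi$ varies by a bounded factor over a distance of order $1/\kappa$. Shorter
distances are handled by a sparse set of primes whose contributions behave like
binary digits.

The arithmetic input concerns only a short sum. Throughout the paper we put
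\begin{equation}\label{Parameters}
\ell=\log\log x,\qquad z=\lfloor(\log x)^{30}\rfloor+\frac12,\qquad
\delta=\frac{10^6\ell^2}{\log x},
\end{equation}
and, for $f=\chi_D$ or $f=X$,
$$\gamma_z(f)=\gamma-\sum_{n\leq z}\frac{\Lambda(n)f(n)}{n}.$$

\begin{thm}\label{Smooth}
Let $x$ be large, and let $H:\mathbb{R}\to\mathbb{R}$ be a smooth function such
that $|H^{(k)}(v)|\leq M8^k$ for all $k\geq1$ and all real $v$. Then
$$\ex_x H\left(\frac{\gamma_z(\chi_D)}{\delta}\right)
=\ex H\left(\frac{\gamma_z(X)}{\delta}\right)
+O\left(M\exp\left(-\frac{\log x}{200\ell}\right)\right).$$
\end{thm}

Theorem \ref{Main} will follow on taking for $H$ an explicit majorant of the
indicator function of a half-line.

\begin{rem}
The truncation and the character sum estimate in Section 2 are standard, and
versions of them appear in \cite{GrSo} and \cite{La}. Taylor expansion of a
smoothed indicator function against matching moments is known in theoretical
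computer science as FT-mollification; see Diakonikolas, Kane and Nelson
\cite{DKN}. Our majorant combines Ingham's products of sines \cite{In} with a
kernel having a single change of sign, a device used by Debruyne \cite{De} in
Tauberian theory. The proof of Lemma \ref{Doubling} is in the spirit of the
Margulis-Russo formula of percolation theory (see \cite{Ru}).
\end{rem}

\begin{rem}
No result of \cite{La} is used. Apart from textbook facts on primes and
$L$-functions, we quote only a classical zero density estimate. The saddle point
analysis of \cite{La} also gives an asymptotic formula for $\log\Phi(\tau)$. That
is a separate theorem about the model, which we neither need nor reprove.
\end{rem}

Section 2 contains the arithmetic, including the proof of Theorem \ref{Smooth}.
Section 3 is independent of it and establishes Theorem \ref{Regularity}. In
Section 4 we construct the majorant and deduce Theorem \ref{Main}.

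\section{Short sums and their moments: proof of Theorem \ref{Smooth}}

We first check that truncation at $z$ is harmless.

\begin{lem}\label{Truncation}
For large $x$ we have
$$\pr_x\big(|\g-\gamma_z(\chi_D)|>\delta\big)
+\pr\big(|\gr-\gamma_z(X)|>\delta\big)\ll x^{-1/3}.$$
\end{lem}

\begin{proof}
Let $N(\sigma,T,\chi)$ count the zeros of $L(s,\chi)$ with $\re(s)\geq\sigma$ and
$|\im(s)|\leq T$. Montgomery's density theorem \cite[Theorem 12.2]{Mo} states that
$$\sum_{q\leq Q}\ \sum_{\substack{\chi\bmod q\\ \chi\text{ primitive}}}
N(\sigma,T,\chi)\ll(Q^2T)^{2(1-\sigma)/\sigma}(\log QT)^{14}$$
for $Q\geq1$, $T\geq2$ and $4/5\leq\sigma\leq1$. Hence $N(7/8,z+1,\chi_D)=0$ for
all but $O(x^{2/3})$ of the $D\in\F$. Consider such a $D$, and let
$9/10\leq\re(s)\leq2$ and $|\im(s)|\leq z$. In the formula
$$\frac{L'}{L}(s,\chi_D)=\sum_{|\im(\rho-s)|\leq1}\frac1{s-\rho}+O(\log x)$$
the sum runs over $O(\log x)$ nontrivial zeros (see \cite[Theorem 10.17 and
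Lemma 12.6]{MoVa}), each at distance at least $1/40$ from $s$. Thus
$L'/L(s,\chi_D)\ll\log x$. Perron's formula with $c=1/\log z$ gives
$$\gamma_z(\chi_D)=\gamma+\frac1{2\pi i}\int_{c-iz}^{c+iz}
\frac{L'}{L}(1+s,\chi_D)\frac{z^s}{s}\,ds+O\left(\frac{(\log z)^2}{z}\right).$$
Moving the contour to $\re(s)=-1/10$, past the pole at $s=0$, we find that
$$\gamma_z(\chi_D)-\g\ll z^{-1/10}\log x\log z=o(\delta).$$

In the model, $\gamma_z(X)-\gr=R+O(z^{-1/2})$, where
$R=\sum_{p>z}X(p)(\log p)/p$ and the error accounts for the higher prime powers.
Since $\ex e^{tX(p)}\leq\cosh t\leq e^{t^2/2}$, we have
$$\ex\exp\big(\pm(\log x)^2R\big)\leq
\exp\bigg((\log x)^4\sum_{p>z}\frac{(\log p)^2}{p^2}\bigg)\ll1.$$
By Markov's inequality, $\pr(|R|>\delta/2)\ll\exp(-\delta(\log x)^2/2)\ll1/x$.
\end{proof}

A crude estimate for the average of $\chi_D(n)$ will suffice.

\begin{lem}\label{Orthogonality}
For large $x$ and all $n\geq1$ we have $\ex_x\chi_D(n)=\ex X(n)+O(nx^{-1/2})$.
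\end{lem}

\begin{proof}
Let $\mathcal R$ be the set of integers congruent to $1,5,8,9,12$ or $13$ modulo
$16$. The fundamental discriminants, together with $1$, are the elements of
$\mathcal R$ not divisible by the square of an odd prime. For odd $d$ we have
$d^2m\in\mathcal R$ if and only if $m\in\mathcal R$. The function
$m\mapsto\one_{\mathcal R}(m)(m/n)$ has period $16n$, and if $\nu$ is its mean
value then
\begin{align*}
1+\sum_{D\in\F}\chi_D(n)
&=\sum_{\substack{d\leq\sqrt x\\ (d,2n)=1}}\mu(d)
\sum_{\substack{m\in\mathcal R\\ |m|\leq x/d^2}}\left(\frac mn\right)\\
&=2\nu x\prod_{p\nmid2n}\left(1-\frac1{p^2}\right)+O(n\sqrt x).
\end{align*}
The symbol $(m/2)$ takes each of the values $0,1,-1$ on two of the six classes in
$\mathcal R$, in agreement with the law of $X(2)$. For odd $p$ and $a\geq1$, the
mean value of $(m/p)^a$ is $(1-p^{-2})\ex X(p^a)$. By the Chinese remainder
theorem,
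$$\nu=\frac38\,\ex X(n)\prod_{p\mid n,\ p>2}\left(1-\frac1{p^2}\right),$$
so the main term above equals $6\pi^{-2}x\,\ex X(n)$. It remains to divide by
$|\F|$, which is given by the case $n=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Smooth}]
Write $\gamma_z(f)=\sum_{n\leq z}c_nf(n)$. The estimates of Mertens and Chebyshev
give $\sum|c_n|\leq31\ell$ and $\sum n|c_n|\leq2z$. Let
$N=\lfloor\log x/(200\ell)\rfloor$. Expanding the $k$-th power and using Lemma
\ref{Orthogonality}, we get
$$\ex_x\big(\gamma_z(\chi_D)^k\big)-\ex\big(\gamma_z(X)^k\big)
\ll x^{-1/2}(2z)^k\leq x^{-1/4}\qquad(1\leq k\leq N).$$
Hence, if $H$ is replaced by its Taylor polynomial of degree $N-1$ at $0$, the
two averages in the theorem differ by $\ll Mx^{-1/4}e^{8/\delta}\ll Me^{-N}$.
Since $|\gamma_z(f)|\leq31\ell$ and $\delta N\sim5000\ell$, this replacement
changes each average by at most
$$\frac{M}{N!}\left(\frac{248\ell}{\delta}\right)^N\leq
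M\left(\frac{248e\ell}{\delta N}\right)^N\leq Me^{-N}.$$
The theorem follows.
\end{proof}

\section{The tails of $\gr$: proof of Theorem \ref{Regularity}}

Let $\epsilon=\pm1$ be the chosen sign, and write
$$S=\epsilon\gr=\epsilon\gamma+\sum_pY_p,\qquad
Y_p=-\frac{\epsilon X(p)\log p}{p-X(p)},$$
so that $\Phi(u)=\pr(S>u)$. Put
$$a_p=\frac{\log p}{p+\epsilon},\qquad w_p=\frac{2p\log p}{p^2-1},\qquad
Z_p=a_p-Y_p.$$
Thus $Z_p$ is the amount by which $Y_p$ falls short of its maximum. It equals $0$,
$a_p$ or $w_p$ according as $X(p)=-\epsilon$, $0$ or $\epsilon$, and none of
these values is more likely than $0$. The sums $\sum_{p>y}Y_p$ are uniformly
bounded in mean square, so Chebyshev's inequality provides a constant $B>0$ with
\begin{equation}\label{Half}
\pr\bigg(\epsilon\gamma+\sum_{p>y}Y_p>-B\bigg)\geq\frac12
\qquad\text{for all }y\geq1.
\end{equation}

\begin{lem}\label{Doubling}
For each $\tau\geq1$ there is a number $h$ with $\tau e^{-\tau}\ll h\leq1$ such
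that $\Phi(u-h)\ll\Phi(u)$ for all $u\leq\tau$.
\end{lem}

\begin{proof}
By Mertens' estimate $\sum_{p\leq y}(\log p)/p=\log y+O(1)$, there is a constant
$c_1\geq2$ such that $y=c_1e^\tau$ satisfies $\sum_{p\leq y}a_p\geq\tau+B+1$. We
take $h=(\log y)/(2y)$, so that $w_p>a_p\geq h$ for all $p\leq y$. Let
$Z=\sum_{p\leq y}Z_p$ and $I=(u-h,u]$. We must show that
$\pr(S\in I)\ll\Phi(u)$.

The event $Z<1$ is independent of the event in \eqref{Half}, and together they
force $S>\tau\geq u$. Therefore
\begin{equation}\label{SmallZ}
\pr(Z<1)\leq2\Phi(u).
\end{equation}
When $Z\geq1$ we switch one $Z_p$ to $0$. Since $S+Z_p$ is independent of $Z_p$,
we have for $d\in\{a_p,w_p\}$
\begin{align*}
\pr(S\in I,\ Z_p=d)&=\pr(S+Z_p\in I+d)\,\pr(Z_p=d)\\
&\leq\pr(S+Z_p\in I+d)\,\pr(Z_p=0)\leq\pr(S\in I+d).
\end{align*}
Multiplying by $d$ and summing, we obtain
$$\pr(S\in I,\ Z\geq1)\leq\ex\big(Z\,\one_{S\in I}\big)\leq
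\ex\bigg(\sum_{p\leq y}\ \sum_{d\in\{a_p,w_p\}}d\,\one_{S\in I+d}\bigg).$$
Every $d$ here is at least $h$, so the double sum vanishes unless $S>u$. For a
given value of $S$, any two $d$ that contribute differ by less than $h$, and
hence by a factor less than $2$. As $d\asymp(\log p)/p$, the primes that
contribute lie in an interval $[P,c_2P]$ with $c_2$ absolute, and the double sum
is $O(1)$ by Mertens' estimate. Thus $\pr(S\in I,\ Z\geq1)\ll\Phi(u)$, which
together with \eqref{SmallZ} proves the lemma.
\end{proof}

The next lemma passes from the scale $h$ to every other scale.

\begin{lem}\label{Digits}
For all real $u$, all $\eta>0$ and all $0<h\leq1$ we have
$$\Phi(u)-\Phi(u+\eta)\ll\frac{\eta}{h}\,\Phi(u-h).$$
\end{lem}

\begin{proof}
From $w_p=(\log p)/\sinh(\log p)$ we see that $w_p$ decreases to $0$, that $pw_p$
increases, and that $1/p<w_p<1$. Let $q_0=2$, and let $q_{j+1}$ be the least prime
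with $w_{q_{j+1}}\leq w_{q_j}/2$. Then $w_{q_j}\leq2^{-j}$, and so $q_j\geq2^j$.
If $p$ is the prime preceding $q_{j+1}$, then
$$w_{q_{j+1}}\geq\frac{p}{q_{j+1}}\,w_p>\frac{p}{q_{j+1}}\cdot\frac{w_{q_j}}2.$$
The prime number theorem, in the form $\sum_{p\leq t}\log p=t+O(t/(\log t)^2)$,
shows that $q_{j+1}/p=1+O((j+1)^{-2})$. The product of these ratios converges,
and therefore $w_{q_j}\asymp2^{-j}$.

Let $\mathcal Q$ be the (possibly empty) set of those $q_j$ for which
$\eta\leq w_{q_j}\leq h/2$, and let $U=\sum_{q\in\mathcal Q}Z_q$. By the
properties just established,
$$2^{-|\mathcal Q|}\ll\eta/h\qquad\text{and}\qquad0\leq U\leq h.$$
Each of the numbers $w_q$, $q\in\mathcal Q$, is at least twice the next one, and
so exceeds the sum of all the smaller ones by at least $\eta$. Consequently their
sums over distinct subsets of $\mathcal Q$ differ by at least $\eta$. Thus, once
the set $\mathcal Q_0=\{q\in\mathcal Q:X(q)=0\}$ is prescribed, at most one choice
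of the signs $X(q)$, $q\in\mathcal Q\setminus\mathcal Q_0$, places $U$ in a given
interval $[t,t+\eta)$. Summing over $\mathcal Q_0$, we get
\begin{equation}\label{Spread}
\pr(t\leq U<t+\eta)\leq\prod_{q\in\mathcal Q}\left(\frac12+\frac1q\right)
\ll2^{-|\mathcal Q|}\ll\frac\eta h.
\end{equation}

Now $V=S+U$ is independent of $U$. If $u<S\leq u+\eta$, then $V>u$ and
$V-u-\eta\leq U<V-u$. Conditioning on $V$ and using \eqref{Spread}, we conclude
that
$$\pr(u<S\leq u+\eta)\ll\frac\eta h\,\pr(V>u)\leq\frac\eta h\,\Phi(u-h),$$
since $S\geq V-h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Regularity}]
By Lemmas \ref{Doubling} and \ref{Digits} there is a constant $A\geq1$ such that
$$0\leq\Phi(u)-\Phi(u+\eta)\leq A\kappa\eta\,\Phi(u)\qquad(u\leq\tau,\ \eta>0).$$
The case $u=\tau$ gives the first assertion for $t\geq0$. For $t<0$, we cut
$[\tau+t,\tau]$ into $n>A\kappa|t|$ equal parts and obtain
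$\Phi(\tau)\geq(1-A\kappa|t|/n)^n\Phi(\tau+t)$. Letting $n\to\infty$ yields
$$\Phi(\tau+t)\leq e^{A\kappa|t|}\Phi(\tau),$$
and the first assertion follows because $e^v-1\leq ve^v$. Finally, take
$t=-\tau-B$ in the last display. Since $\Phi(-B)\geq1/2$ by \eqref{Half}, we get
$\Phi(\tau)\geq\frac12\exp(-A(1+B)e^\tau)$. This is the second assertion, after
enlarging $A$.
\end{proof}

\section{The tails of $\g$: proof of Theorem \ref{Main}}

We need a majorant that is smooth enough for Theorem \ref{Smooth}, and whose
derivative decays fast enough to absorb the exponential factor in Theorem
\ref{Regularity}.

\begin{lem}\label{Majorant}
For large $x$ there is a smooth function $G:\mathbb{R}\to[0,\infty)$ with
$G(-\infty)=0$, $G(+\infty)=1$ and $G(v)\geq1$ for $v\geq1$, such that for all
real $v$ and all $k\geq1$,
\begin{equation}\label{GBounds}
G^{(k)}(v)\ll8^k\qquad\text{and}\qquad
G'(v)\ll\frac{e^{-|v|/\ell}+x^{-1}}{(1+|v|)^3}.
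\end{equation}
\end{lem}

\begin{proof}
Let $s(v)=(\sin v)/v=\int_0^1\cos(vt)\,dt$, and define
$$W(v)=s(v)^4\prod_{1\leq j\leq\log x}s\left(\frac{v}{j\ell}\right)^2,\qquad
G(u)=\frac1{\|W\|_1}\int_{-\infty}^u(1-v)W(v)\,dv.$$
From $s(v)\geq1-v^2/6$ we get $W(v)\geq1-v^2$ on $[-1,1]$, so $\|W\|_1\geq1$. As
$W$ is even and nonnegative, $G$ increases from $0$ on $(-\infty,1]$ and decreases
to $1$ on $[1,\infty)$. In particular $G\geq0$ everywhere, and $G\geq1$ on
$[1,\infty)$.

The function $s$ and all its derivatives are bounded by $1$ in absolute value.
Hence $(1-v)s(v)=s(v)-\sin v$ and all its derivatives are bounded by $2$. By
Leibniz's rule, for $k\geq0$,
$$|G^{(k+1)}(v)|\leq2\bigg(4+\sum_{j\leq\log x}\frac2{j\ell}\bigg)^k
\leq2\cdot8^k.$$
For the second bound in \eqref{GBounds}, let
$m=\lfloor\min(|v|/\ell,\log x)\rfloor$. We have $|s(v/(j\ell))|\leq j/m$ for
$1\leq j\leq m$. So the product over $j$ in $W(v)$ is at most
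$$(m!/m^m)^2\ll e^{-m}\ll e^{-|v|/\ell}+x^{-1},$$
where $0^0=1$, while $(1-v)s(v)^4\ll(1+|v|)^{-3}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
We keep the notation $\epsilon$, $\Phi$, $\kappa$, and take
$C=\log(2\cdot10^6A)$, with $A$ as in Theorem \ref{Regularity}. Since
$e^\tau/\tau$ increases for $\tau\geq1$, we have
$\kappa\leq2e^{-C}(\log x)/\ell^3$ throughout our range. By \eqref{Parameters}
this means that
\begin{equation}\label{Range}
A\kappa\delta\leq1/\ell.
\end{equation}
Put $T_D=\epsilon\gamma_z(\chi_D)$, $T=\epsilon\gamma_z(X)$ and
$E=\exp(-\log x/(200\ell))$.

Suppose that $|\epsilon\g-T_D|\leq\delta$. Then $G(2+(T_D-\tau)/\delta)\geq1$ if
$\epsilon\g>\tau$, and $G(2-(T_D-\tau)/\delta)\geq1$ if $\epsilon\g\leq\tau$.
Recall that $G\geq0$. We apply Lemma \ref{Truncation}, and then Theorem
\ref{Smooth} with $H(v)=G(2\pm(\epsilon v-\tau/\delta))$, to obtain
\begin{equation}\label{Sandwich}
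J_--O(E)\leq\pr_x\big(\epsilon\g>\tau\big)\leq J_++O(E),
\end{equation}
where
$$J_+=\ex\,G\left(2+\frac{T-\tau}{\delta}\right),\qquad
J_-=1-\ex\,G\left(2-\frac{T-\tau}{\delta}\right).$$
Since $G(u)=\int_{-\infty}^uG'(v)\,dv$ and $G(+\infty)=1$, Fubini's theorem gives
$$J_\pm-\Phi(\tau)=\int_{-\infty}^\infty G'(v)\Delta_\pm(v)\,dv,\qquad
\Delta_\pm(v)=\pr\big(T>\tau\pm\delta(v-2)\big)-\Phi(\tau).$$
By Lemma \ref{Truncation}, the probability in $\Delta_\pm(v)$ lies between
$\Phi(\tau+t)-O(x^{-1/3})$ and $\Phi(\tau-t)+O(x^{-1/3})$, where
$t=\delta(|v|+3)$. Theorem \ref{Regularity} and \eqref{Range} therefore imply that
$$\Delta_\pm(v)\ll\kappa\delta(1+|v|)e^{|v|/\ell}\Phi(\tau)+x^{-1/3}.$$
We use this estimate against the term $e^{-|v|/\ell}$ in \eqref{GBounds}, and the
trivial bound $|\Delta_\pm(v)|\leq1$ against the term $x^{-1}$. This gives
$$J_\pm-\Phi(\tau)\ll\kappa\delta\,\Phi(\tau)
\int_{-\infty}^\infty\frac{dv}{(1+|v|)^2}+x^{-1/3}
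\ll\kappa\delta\,\Phi(\tau)+E.$$
Finally, $\kappa\delta\geq1/\log x$, and $\Phi(\tau)\geq\exp(-A(\log x)/\ell^2)$
by Theorem \ref{Regularity}. Hence $E\ll\kappa\delta\,\Phi(\tau)$, and
\eqref{Sandwich} becomes
$$\pr_x\big(\epsilon\g>\tau\big)=\Phi(\tau)\big(1+O(\kappa\delta)\big).$$
As $\kappa\delta=10^6e^\tau(\log\log x)^2/(\tau\log x)$, the proof is complete.
\end{proof}

\begin{thebibliography}{99}

\bibitem{De} G. Debruyne, \emph{A general quantified Ingham-Karamata Tauberian
theorem}, arXiv:2411.03809.

\bibitem{DKN} I. Diakonikolas, D. M. Kane and J. Nelson, \emph{Bounded
independence fools degree-2 threshold functions}, arXiv:0911.3389.

\bibitem{DFW} Z. Dong, B. Feng and R. Wang, \emph{On the distribution of
$L(\sigma,\chi_d)$ and $L(\sigma,\chi_p)$}, arXiv:2612.34299.

\bibitem{DoWa} Z. Dong and R. Wang, \emph{Note on distribution of $L(1,\chi_d)$},
arXiv:2612.28820.

\bibitem{GrSo} A. Granville and K. Soundararajan, \emph{The distribution of values
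of $L(1,\chi_d)$}, Geom. Funct. Anal. 13 (2003), 992--1028.

\bibitem{Ih} Y. Ihara, \emph{On the Euler-Kronecker constants of global fields and
primes with small norms}, in: Algebraic geometry and number theory, Progr. Math.
253, Birkh\"auser, 2006, 407--451.

\bibitem{In} A. E. Ingham, \emph{A note on Fourier transforms}, J. London Math.
Soc. 9 (1934), 29--32.

\bibitem{La} Y. Lamzouri, \emph{The distribution of Euler-Kronecker constants of
quadratic fields}, J. Math. Anal. Appl. 432 (2015), 632--653; arXiv:1410.1603.

\bibitem{Mi} M. Mine, \emph{Large deviations for values of $L$-functions attached
to cusp forms in the level aspect}, arXiv:2105.05570.

\bibitem{Mo} H. L. Montgomery, \emph{Topics in multiplicative number theory},
Lecture Notes in Math. 227, Springer, 1971.

\bibitem{MoVa} H. L. Montgomery and R. C. Vaughan, \emph{Multiplicative number
theory I. Classical theory}, Cambridge University Press, 2007.

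\bibitem{MoMu} M. Mourtada and V. K. Murty, \emph{Omega theorems for
$\frac{L'}{L}(1,\chi_D)$}, Int. J. Number Theory 9 (2013), 561--581.

\bibitem{Ru} L. Russo, \emph{On the critical percolation probabilities},
Z. Wahrsch. Verw. Gebiete 56 (1981), 229--237.

\end{thebibliography}

\end{document}
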